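\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RG}{\mathfrak R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An explicit period 3 for the golden mean renormalization\\
of ${\rm SL}(2,\R)$ skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch showed, with computer assistance, that the golden mean renormalization
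transformation for ${\rm SL}(2,\R)$ skew-product maps has a reversible
periodic orbit of length $3$ with scaling factor $1.70001577\ldots$
We give a short proof that needs no computer. An orbit is constructed from an
explicit entire solution of two difference equations of almost Mathieu type.
Its scaling factor is exactly $(\ph+\sqrt\ph\,)^{1/2}$, where $\ph$ is the
golden mean.
\end{abstract}

\section{Introduction}

This paper deals with the renormalization of skew-product maps
\[
G(x,y)=\bigl(x+\omega,A(x)y\bigr),\qquad x\in\R,\quad y\in\R^2 .
\]
We write $G=(\omega,A)$, and call $\omega$ the translation and $A$ the matrix
of $G$. The standard example comes from the transfer matrices of the self-dual
almost Mathieu (AM) operator with frequency $\omega$ and energy $E$,
\[
A(x)=\mat{E-2\cos(2\pi(x+\xi))}{-1}{1}{0}.
\]
For a suitable phase $\xi$ this map is \emph{reversible}, which means that
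\[
\cS G\cS=G^{-1},\qquad \cS(x,y)=(-x,Sy),\qquad S=\mat0110 .
\]

Throughout the paper, $\ph=(1+\sqrt5)/2$, $\alpha=\ph^{-1}$, and
$\eps=\alpha^3$. We shall use the identities
\[
1+\alpha=\ph,\quad 2+\alpha=\alpha^{-2},\quad 2-\ph=\alpha^2,\quad
1+\eps=2\alpha,\quad 1-\eps=2\alpha^2,\quad \eps^{-1}=4+\eps .
\]
The transformation introduced by Koch \cite{K} acts on pairs $P=(F,G)$, with
$F=(1,B)$ and $G=(\alpha,A)$, by
\[
\RG(P)=\bigl(\Lambda_1^{-1}G\Lambda_1,\ \Lambda_1^{-1}FG^{-1}\Lambda_1\bigr),
\qquad \Lambda_1(x,y)=\bigl(\alpha x,Se^{\sigma_1S}y\bigr).
\]
If $F$ and $G$ commute, then three steps give
\begin{equation}\label{R3}
\RG^3(P)=\bigl(\Lambda^{-1}G^2F^{-1}\Lambda,\ \Lambda^{-1}F^2G^{-3}\Lambda\bigr),
\qquad \Lambda(x,y)=\bigl(\eps x,Se^{\sigma S}y\bigr).
\end{equation}
The exponent $\sigma=\sigma(P)$ is fixed by a normalization that we recall in
Section 2.1. We prove the following version of \cite[Theorem 1.1]{K}.

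\begin{theorem}\label{main}
There are non-constant entire matrix functions $A_*$ and $B_*$, with values in
${\rm SL}(2,\R)$ on the real axis, such that $F_*=(1,B_*)$ and
$G_*=(\alpha,A_*)$ are reversible and commute. The pair $P_*=(F_*,G_*)$ is
fixed by $\RG^3$ but not by $\RG$, and its three-step scaling factor is
\[
e^{\sigma(P_*)}=\sqrt{\ph+\sqrt\ph}
=1.7000157758867897671921936150581734037633645686725\ldots
\]
\end{theorem}

In \cite{K} the functions $A_*$ and $B_*$ are obtained on two disks, and the
scaling factor is given by the above decimals. The proof there uses a computer
to verify that a quasi-Newton map is a contraction. Koch and Koci\'c \cite{KK}
added that the functions are entire and that the period is not $1$. They also
showed that $\sigma$ is within $10^{-443}$ of $\frac12\cosh^{-1}\ph$, which is
the value in Theorem \ref{main}, and they conjectured equality. Periodic orbits
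of other kinds (scalar or supercritical) were constructed from their zero sets
in \cite{K2,K3}. We know of no earlier proof of the theorem that avoids
computer estimates, and no result of these four papers is used below.

The theorem asserts existence, not uniqueness, and we prove it by exhibiting a
pair of our own. We do not claim, or expect, that this is the pair enclosed by
the programs of \cite{K}. In particular, we prove nothing about the numerically
observed relation between that pair and the top of the AM spectrum, and we do
not settle the conjecture of \cite{KK} for that pair.

The idea is to start with two trigonometric skew products that
\emph{anticommute}. One of them is, up to a change of scale, the self-dual AM
map with frequency $\alpha/2$ and energy zero. An explicit change of variables
$\Phi(x,y)=(\eps x,K(x)y)$ maps the group that they generate onto itself
(Section 2). Linearizing $\Phi$ turns it into a scaling $\Lambda$, and squaring
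removes all signs. This yields the fixed point (Section 3). Degenerate cases
are excluded in Section 4. The function $K$ and the eigenvalues of $K(0)$ come
from two contour integrals, which are treated in Section 5.

Several ingredients have a history. That the AM equation is special at zero
energy goes back at least to \cite{WZ}. Solving a difference equation together
with its modular dual is an idea of Faddeev \cite{F}; see \cite{KS} for the
Harper equation. The integral in Section 5.2 is of the type used for the
relativistic Toda eigenfunctions in \cite{KLS,R2}. The number $\ph+\sqrt\ph$
appears here as a double sine value of the kind studied by Shintani \cite{Sh}.
General algebraic relations for such values were recently derived by shifting
contours \cite{RW}, and Section 5.3 is a small self-contained argument of this
type. The only facts that we quote are the basic properties of the double sine
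function listed in Section 5.1.

\section{The fixed point problem}

Our maps are entire in $x$, so they also act on $\C\times\C^2$. A function is
called \emph{real} if it is real on the real axis. If $g=(\omega,A)$, then $-g$
stands for $(\omega,-A)$. We set
\[
u=\ph+\sqrt\ph,\qquad \sigma=\tfrac12\log u,\qquad L=Se^{\sigma S},\qquad
\Lambda(x,y)=(\eps x,Ly).
\]
Notice that $1<u<3<\eps^{-1}$.

\subsection{Normalization}

Let $e_\pm=(1,\pm1)^\top$ be the eigenvectors of $S$. In the basis $(e_+,e_-)$
we have $L={\rm diag}(e^\sigma,-e^{-\sigma})$. Let $(1,\tilde B)$ be the first
component of $\RG^3(P)$. The normalization of \cite[Section 3.1]{K} requires
that, in this basis, the two off-diagonal entries of $\tilde B(-\frac12)$ have
the same modulus. Adding $\delta$ to the exponent in \eqref{R3} multiplies
these entries by $e^{\mp2\delta}$. So the condition determines $\sigma(P)$
uniquely if both entries are nonzero.

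\subsection{An anticommuting pair}

Consider the matrices
\[
D=\mat100{-1},\qquad M(x)=\mat{2\sin\pi x}{-1}{-1}0 .
\]
Both have determinant $-1$, and
\begin{equation}\label{M}
SD=-DS,\qquad M(x\pm1)=M(-x)=-DM(x)D=SM(x)^{-1}S .
\end{equation}
Define
\[
T=(1,D),\qquad H_\omega=\bigl(\omega,M(\,\cdot+\omega/2)\bigr),\qquad H=H_\ph .
\]
Then $T^2$ is the plain translation by $2$. By \eqref{M} we have $TH=-HT$,
$\cS T\cS=-T^{-1}$, and $\cS H\cS=H^{-1}$. Hence
\[
\cG=\{\pm T^mH^n: m,n\in\Z\}
\]
is a group with the following properties. Its translations form the ring
$\Z[\alpha]=\Z+\ph\Z$, and each element is determined up to sign by its
translation. Every square is central. Finally, $\cS g\cS=\pm g^{-1}$ for all
$g\in\cG$. The AM map mentioned in the introduction is $T^{-1}H$.

\subsection{The conjugacy}

The analytic input is the following lemma, which is proved in Section 5.

\begin{lemma}\label{psi}
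For every irrational $a>0$ there are a number $r(a)>0$ and an even real entire
function $\psi$ such that
\begin{align}
\psi(x+1)-\psi(x-1)&=2\sin(\pi x/a)\,\psi(x),\label{eq1}\\
\psi(x+a)-\psi(x-a)&=2\sin(\pi x)\,\psi(x),\label{eqa}
\end{align}
and $\psi(\frac12)=1$, $\psi(\frac12+a)+\psi(\frac12-a)=2r(a)$. Moreover,
$r(\alpha+2)=u\,r(\alpha)$.
\end{lemma}

\begin{proposition}\label{conj}
There is a real entire matrix function $K$, with $\det K=-1$, $K(0)=L$, and
$K(-x)=SK(x)S$, such that the map $\Phi(x,y)=(\eps x,K(x)y)$ satisfies
$\Phi^{-1}\cG\Phi=\cG$.
\end{proposition}

\begin{proof}
Given $a$, let $W_a$ be the matrix with columns
\[
Y(x)=\begin{bmatrix}\psi(x+\frac12)\\-\psi(x-\frac12)\end{bmatrix},\qquad
Z(x)=\tfrac12D\bigl[Y(x+a)+Y(x-a)\bigr].
\]
Equation \eqref{eq1} says that $Y(x+1)=M\bigl((x+\frac12)/a\bigr)Y(x)$. By
\eqref{M}, the column $Z$ satisfies the same equation with the opposite sign.
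With $c(x)=\cos\pi x$, equation \eqref{eqa} says that
$Y(x+a)-Y(x-a)=2c(x)DY(x)$. Thus
\[
DY(x+a)=Z(x)+c(x)Y(x),\qquad DZ(x+a)=Y(x)+c(x+a)DY(x+a).
\]
In matrix form,
\begin{equation}\label{W}
W_a(x+1)=M\bigl((x+\tfrac12)/a\bigr)W_a(x)D,\qquad W_a(x+a)=DW_a(x)N_a(x),
\end{equation}
where
\[
N_a(x)=\mat{c(x)}{1+c(x)c(x+a)}{1}{c(x+a)},\qquad \det N_a=-1 .
\]
Since $\psi$ is even, $W_a(-x)=-SW_a(x)D$. The columns of $W_a(0)$ are $e_-$
and $r(a)e_+$. By \eqref{W}, the function $\det W_a$ has periods $1$ and $a$,
so it is the nonzero constant $2r(a)$.

In terms of $\Phi_a(x,y)=(x/a,W_a(x)y)$, the equations \eqref{W} read
\[
\Phi_aT\Phi_a^{-1}=H_{1/a},\qquad \Phi_a^{-1}T\Phi_a=(a,N_a^{-1}).
\]
The point is that $N_a$ depends only on $a$ modulo $2$, while
$\alpha/(\alpha+2)=\eps$. Set
\[
\Phi=(0,e^{-\sigma}S)\,\Phi_{\alpha+2}\,\Phi_\alpha^{-1},\qquad\text{that is,}\qquad
K(x)=e^{-\sigma}S\,W_{\alpha+2}(\alpha x)\,W_\alpha(\alpha x)^{-1}.
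\]
Using \eqref{M} and $(\alpha+2,N_{\alpha+2}^{-1})=T^2(\alpha,N_\alpha^{-1})$,
we find
\begin{align*}
\Phi^{-1}T\Phi&=-\Phi_\alpha T^2(\alpha,N_\alpha^{-1})\Phi_\alpha^{-1}=-H^2T,\\
\Phi H\Phi^{-1}&=(0,S)H_{2-\ph}(0,S)
=\bigl(2-\ph,M(\,\cdot-\ph/2)^{-1}\bigr)=T^2H^{-1}.
\end{align*}
So conjugation by $\Phi$ takes the generators $T$, $T^2H^{-1}$ of $\cG$ to the
generators $-H^2T$, $H$. Since $r(\alpha+2)/r(\alpha)=e^{2\sigma}$, we have
$K(0)e_+=e^\sigma e_+$ and $K(0)e_-=-e^{-\sigma}e_-$. Thus $K(0)=L$. The
determinant and the symmetry of $K$ follow from those of $W_a$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Linearization}

We use Poincar\'e's classical product to conjugate $\Phi$ to $\Lambda$. Let
\[
U_n(x)=K(x)^{-1}K(\eps x)^{-1}\cdots K(\eps^{n-1}x)^{-1}L^n .
\]
Locally uniformly in $x\in\C$,
\[
U_n(x)^{-1}U_{n+1}(x)=L^{-n}\bigl[K(\eps^nx)^{-1}L\bigr]L^n
=\mathbf 1+O\bigl((u\eps)^n\bigr).
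\]
As $u\eps<1$, the sequence $U_n$ converges to a real entire function $U$. It
satisfies $\det U=1$, $U(-x)=SU(x)S$, and $K(x)U(x)=U(\eps x)L$. So the map
$\Theta=(0,U)$ commutes with $\cS$, and $\Theta^{-1}\Phi\Theta=\Lambda$.

For $\lambda\in\Z[\alpha]$, let $g_\lambda$ be either of the two elements of
$\cG_*=\Theta^{-1}\cG\Theta$ with translation $\lambda$. Section 2.2 and
Proposition \ref{conj} give
\begin{equation}\label{g}
g_\lambda g_\mu=\pm g_{\lambda+\mu},\qquad
\cS g_\lambda\cS=\pm g_\lambda^{-1},\qquad
\Lambda g_\lambda\Lambda^{-1}=\pm g_{\eps\lambda}.
\end{equation}

\subsection{The fixed point}

Fix a positive $\lambda\in\Z[\alpha]$, and put
\[
F=g_\lambda^2,\qquad G=g_{\alpha\lambda}^2 .
\]
These maps are central in $\cG_*$, so they commute. They are reversible by
\eqref{g}, and their matrices are real, entire, and of determinant $1$. Since
$2\alpha-1=\eps$ and $2-3\alpha=\eps\alpha$, we have
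\begin{equation}\label{fix}
\begin{aligned}
G^2F^{-1}&=\bigl(g_{\alpha\lambda}^2g_\lambda^{-1}\bigr)^2
=g_{\eps\lambda}^2=\Lambda F\Lambda^{-1},\\
F^2G^{-3}&=\bigl(g_\lambda^2g_{\alpha\lambda}^{-3}\bigr)^2
=g_{\eps\alpha\lambda}^2=\Lambda G\Lambda^{-1}.
\end{aligned}
\end{equation}
This is the fixed point equation for \eqref{R3}. For $\delta\in\R$, the map
$\Delta(x,y)=(2\lambda x,e^{\delta S}y)$ commutes with $\cS$ and $\Lambda$. So
\[
F_*=\Delta^{-1}F\Delta=(1,B_*),\qquad G_*=\Delta^{-1}G\Delta=(\alpha,A_*)
\]
have all the properties just listed.

\subsection{Nondegeneracy}

We still have to show that $A_*$ and $B_*$ are not constant, that $P_*$ is not
fixed by $\RG$, and that $\lambda$ and $\delta$ can be chosen to meet the
normalization. All three facts follow from one lemma.

A \emph{line field} is a holomorphic map $\ell$ from $\C$ to the projective
line of $\C^2$. It is real if $\ell(x)$ is spanned by a real vector for
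$x\in\R$. It is invariant under $(\omega,A)$ if $A(x)\ell(x)=\ell(x+\omega)$.
The constant fields $\C e_\pm$ are real and are preserved by $\Lambda$.

\begin{lemma}\label{irr}
No real line field is invariant under two elements of $\cG_*$ whose
translations are rationally independent.
\end{lemma}

The proof is given in Section 4. In the rest of this section, matrices are
written in the basis $(e_+,e_-)$.

\medskip\noindent\emph{The matrices are not constant.}
Suppose that $F$ or $G$ has a constant matrix. By \eqref{fix}, both $F^2$ and
$G^2$ then have constant matrices. These commute, so they have a common
eigenline $\ell$. By \eqref{fix} again, each $L^{-n}\ell$ with $n\ge0$ is a
common eigenline. These lines converge to $\C e_+$ or $\C e_-$, which is
therefore invariant under $F^2$ and $G^2$. This contradicts Lemma \ref{irr}.

\medskip\noindent\emph{The period is not $1$.}
Suppose that $\RG(P_*)=P_*$, for some value of $\sigma_1$. Then $\Lambda_1$
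normalizes the group generated by $F$ and $G$. So the map
$g_1^{-1}\Lambda_1^{-1}g_\alpha\Lambda_1=(0,Q)$ commutes with $F$ and $G$. The
matrices of $T$ and $T^{-1}H$ have determinants $-1$ and $1$, so $\det Q=-1$.
The trace of $Q$ has periods $2\lambda$ and $2\alpha\lambda$, so it is a real
constant. Hence $Q$ has two distinct real constant eigenvalues. Its eigenlines
form real line fields invariant under $F$ and $G$, contradicting Lemma
\ref{irr}.

\medskip\noindent\emph{The normalization can be met.}
Write $g_1=(1,C)$. We claim that no entry of $C$ vanishes identically. By
\eqref{g} we have $SC(-x)S=\pm C(x-1)^{-1}$, so if one diagonal entry vanishes
identically, then so does the other. Thus, if the claim fails, $C$ is
triangular or antidiagonal. Then one of the fields $\C e_\pm$ is invariant
under $g_1^2$, and hence under $\Lambda g_1^2\Lambda^{-1}$. This contradicts
Lemma \ref{irr}.

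Now take $\lambda=1+\eps^n$. The matrix of
$g_\lambda=\pm g_1\Lambda^ng_1\Lambda^{-n}$ at the origin is
$X=\pm C(\eps^n)L^nC(0)L^{-n}$. So $X_{ij}$ is a nonzero multiple of
\[
(-u)^n\,C_{i1}(\eps^n)\,C_{1j}(0)+C_{i2}(\eps^n)\,C_{2j}(0).
\]
For large $n$ at least one of these two terms is nonzero, by the claim and the
invertibility of $C(0)$. If both are, then the modulus of their ratio is
asymptotic to a positive constant times $(u\eps^d)^n$, for some $d\in\Z$. This
tends to $0$ or $\infty$, because $1<u<\eps^{-1}$. So we can fix $n$ such that
all entries of $X$ are nonzero.

By \eqref{g}, the matrix of $g_\lambda$ at $-\lambda$ is $\pm SX^{-1}S$.
Consequently,
\[
B_*(-\tfrac12)=\pm e^{-\delta S}XSX^{-1}Se^{\delta S}.
\]
The off-diagonal entries of this matrix have moduli
$2e^{-2\delta}|X_{11}X_{12}|$ and $2e^{2\delta}|X_{21}X_{22}|$. Both are
nonzero, and we choose $\delta$ to make them equal. Then the normalization of
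Section 2.1 gives $\sigma(P_*)=\sigma=\frac12\log u$, and $\RG^3(P_*)=P_*$.

\medskip
Theorem \ref{main} is thus reduced to Lemmas \ref{irr} and \ref{psi}.

\section{Invariant line fields}

Here we prove Lemma \ref{irr}, using the usual cone condition away from the
real axis. Suppose that such a field exists, and let $\ell$ be its image under
$\Theta$. Two rationally independent translations generate a subgroup of finite
index in $\Z[\alpha]$. So $\ell$ is invariant under $T^N$ and $H^N$ for some
even $N>0$. Let $m_k=y_1/y_2$ be the slope of the image of $\ell$ under $H^k$,
in the standard basis. These functions are real and $N$-periodic, and
\begin{equation}\label{ric}
m_{k+1}(x+\ph)=\frac1{m_k(x)}-v(x),\qquad m_{k+N}=m_k,\qquad
v(x)=2\sin\pi(x+\ph/2).
\end{equation}

On a line $\Im x=\eta\ge1$ we have $|v|\ge V=2\sinh\pi\eta>3$. If
$|m_k(x)|\ge1$ for one $k$ and one $x$ on this line, then
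$|m_{k+j}(x+j\ph)|\ge V-1$ for all $j\ge1$. By periodicity and density, it
follows that $|m_k|\ge V-1$ on the whole line, for all $k$. Otherwise $|m_k|<1$
on the line for all $k$, and then $|1/m_k|\ge V-1$ by \eqref{ric}. By
continuity, the same alternative holds for all $\eta\ge1$. By reality, it also
holds for $\eta\le-1$.

So the $m_k$ are rational functions of $z=e^{2\pi ix/N}$. At $z=0$ and
$z=\infty$, either all of them are infinite, or all of them vanish. These two
points are the only poles of $v$, and \eqref{ric} shows that no $m_k$ is
constant. Counting poles in \eqref{ric}, we get
$\deg m_{k+1}=\deg m_k+\deg v$ in the first case, and
$\deg m_k=\deg m_{k+1}+\deg v$ in the second. Both contradict $m_{k+N}=m_k$.
\qed

\section{Two contour integrals}

This section contains the proof of Lemma \ref{psi}.

\subsection{The double sine function}

For $a,b>0$ and $|\Re z|<(a+b)/2$, let
\begin{equation}\label{gam}
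\gamma(z)=\gamma(z;a,b)=\exp\int_0^\infty
\Bigl(\frac{z}{aby}-\frac{\sinh2zy}{2\sinh ay\,\sinh by}\Bigr)\frac{dy}y .
\end{equation}
This is the double sine function in centered form; it is $G(a,b;iz)$ in the
notation of Ruijsenaars. We quote the following from \cite[Section III.A]{R1}.
The function $\gamma$ extends meromorphically to $\C$. Its poles lie in
$(-\infty,-\frac{a+b}2]$ and its zeros in $[\frac{a+b}2,\infty)$. It satisfies
\begin{equation}\label{dif}
\gamma(z+\tfrac a2)=2\cos(\pi z/b)\,\gamma(z-\tfrac a2),\qquad
\gamma(z+\tfrac b2)=2\cos(\pi z/a)\,\gamma(z-\tfrac b2),
\end{equation}
and, uniformly for $|\Im z|\ge1$ and bounded $\Re z$,
\begin{equation}\label{asy}
\log|\gamma(z)|=\frac{\pi}{ab}\,\Re z\,|\Im z|+O(1).
\end{equation}

It is clear from \eqref{gam} that $\gamma(-z)=1/\gamma(z)$, that $\gamma$ is
positive on $(-\frac{a+b}2,\frac{a+b}2)$, and that $\gamma$ is symmetric in
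$(a,b)$ and homogeneous of degree $0$ in $(z,a,b)$. We also need the standard
relation
\begin{equation}\label{three}
\gamma(z;a,b)=\gamma(z-\tfrac a2;a,a+b)\,\gamma(z+\tfrac b2;b,a+b).
\end{equation}
It follows from \eqref{gam} and the identity
\[
\frac{\sinh(2z-a)y}{\sinh ay}+\frac{\sinh(2z+b)y}{\sinh by}
=\frac{\sinh2zy\,\sinh(a+b)y}{\sinh ay\,\sinh by}.
\]

\subsection{The function $\psi$}

We construct $\psi$ and show that
\begin{equation}\label{r}
r(a)=\gamma(a/2;2a,1)^2 .
\end{equation}
It is convenient to work with the periods $\omega=\sqrt a$ and $\nu=1/\sqrt a$,
and to rescale at the end. For $s>-(\omega+\nu)/2$, define
\[
f_s(t)=\gamma(s+t;\omega,\nu)\,\gamma(s-t;\omega,\nu),\qquad
\psi_s(x)=e^{i\pi x^2/2}\int_{e^{i\pi/4}\R}e^{i\pi t^2+2\pi ixt}f_s(t)\,dt .
\]
The poles of $f_s$ are real and satisfy $|t|\ge s+(\omega+\nu)/2$. For
$|\Im t|\ge1$, the modulus of $f_s(t+\omega)/f_s(t)$ lies between
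$\tanh\pi\omega$ and $\coth\pi\omega$, by \eqref{dif}. Together with
\eqref{asy}, this shows that $f_s$ grows at most exponentially in that region,
locally uniformly in $s$. The factor $e^{i\pi t^2}$ is a decaying Gaussian on
the contour. So $\psi_s$ is entire, even, and continuous in $s$. It is not
identically zero, because the Fourier transform is injective.

By \eqref{dif} we have
$f_{s+\omega/2}(t-\frac\omega2)=2\cos\bigl(\pi\omega(s+\frac\omega2-t)\bigr)f_s(t)$.
Replace $t$ by $t-\frac\omega2$ in the integral for $\psi_{s+\omega/2}$, and
move the contour back; no pole is crossed. This gives
\begin{equation}\label{rec}
\psi_{s+\omega/2}(x)=\kappa_s\,\psi_s(x\mp\omega)
+\kappa_s^{-1}e^{\mp i\pi\omega x}\psi_s(x),\qquad
\kappa_s=e^{i\pi\omega(s+\omega/4)},
\end{equation}
with the upper signs. The lower signs follow by evenness. The same formula
holds with $\nu$ in place of $\omega$.

Let $s_0=-(\omega+\nu)/4$ and $\phi=\psi_{s_0}$. Then
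$\kappa_{s_0}=e^{-i\pi/4}$, and comparing the two signs in \eqref{rec} yields
\begin{equation}\label{phi}
\phi(x+\omega)-\phi(x-\omega)=2\sin(\pi\omega x)\phi(x),\qquad
\phi(x+\nu)-\phi(x-\nu)=2\sin(\pi\nu x)\phi(x).
\end{equation}

Next we determine $p(s)=\psi_s(\nu/2)$. The $\nu$-version of \eqref{rec} at
$x=\nu/2$ gives
\begin{equation}\label{p1}
p(s+\tfrac\nu2)=2e^{-i\pi\nu^2/4}\cos\bigl(\pi\nu(s+\tfrac\nu2)\bigr)\,p(s).
\end{equation}
With $q=\psi_s(\frac\nu2-\omega)$, equation \eqref{rec} also gives
\begin{gather*}
\psi_{s+\omega/2}(\tfrac\nu2)=\kappa_sq-i\kappa_s^{-1}p(s),\qquad
\psi_{s+\omega/2}(\tfrac\nu2-\omega)=\kappa_sp(s)+i\kappa_s^{-1}e^{-i\pi\omega^2}q,\\
p(s+\omega)=\kappa_{s+\omega/2}\,\psi_{s+\omega/2}(\tfrac\nu2-\omega)
-i\kappa_{s+\omega/2}^{-1}\,\psi_{s+\omega/2}(\tfrac\nu2).
\end{gather*}
The terms containing $q$ cancel, and we are left with
\begin{equation}\label{p2}
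p(s+\omega)=2i\sin\bigl(\pi\omega(2s+\omega)\bigr)\,p(s).
\end{equation}
By \eqref{dif}, the function
\[
\tilde p(s)=e^{-i\pi\nu s/2}\,\gamma(s+\tfrac\nu4;\omega,\tfrac\nu2)
\]
satisfies \eqref{p1} and \eqref{p2} as well. It has no zeros or poles on the
interval $J=(-\frac{\omega+\nu}2,\frac\omega2)$, whose length is
$\omega+\frac\nu2$. So $p/\tilde p$ is continuous on $J$ and is invariant under
the interval exchange that moves each point by $\omega$ or by $-\frac\nu2$.
This exchange is an irrational rotation. Hence $p/\tilde p$ is constant on $J$.

The points $s_0$ and $s_0+\frac\omega2$ belong to $J$. Thus
$p(s_0+\frac\omega2)=e^{-i\pi/4}r\,p(s_0)$, where
$r=\gamma(\frac\omega4;\omega,\frac\nu2)^2$. By homogeneity, $r$ is the
positive number in \eqref{r}. Averaging the two signs in \eqref{rec} at
$s=s_0$ and $x=\nu/2$, we obtain
\[
\phi(\tfrac\nu2+\omega)+\phi(\tfrac\nu2-\omega)=2r\,\phi(\tfrac\nu2).
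\]
Together with \eqref{phi}, this shows that
$\phi(\frac\nu2\pm\omega)=(r\pm1)\phi(\frac\nu2)$. By the first equation in
\eqref{phi} and by evenness, all values of $\phi$ on $\pm\frac\nu2+\omega\Z$
are real multiples of $\phi(\frac\nu2)$. By the second equation, the same is
true on the dense set $\frac\nu2+\omega\Z+\nu\Z$. Hence $\phi(\frac\nu2)\ne0$,
and
\[
\psi(x)=\phi(\nu x)/\phi(\tfrac\nu2)
\]
is real. This function has the properties stated in Lemma \ref{psi}.

\subsection{The scaling factor}

It remains to compute $\rho=r(\alpha+2)/r(\alpha)$. From now on
$\gamma=\gamma(\,\cdot\,;1,\eps)$ and $w=\alpha^2/2$. By \eqref{r},
homogeneity, and \eqref{three},
\[
\rho=\frac{\gamma(\alpha/2;\eps,2\alpha)^2}{\gamma(\alpha/2;1,2\alpha)^2}
=\gamma(w)^2=h(0),\qquad\text{where}\quad h(t)=\gamma(w+t)\gamma(w-t).
\]
The function $h$ is even and is analytic for $|\Re t|<\alpha+w$. In this strip
it is $O(e^{\pi|\Im t|/\alpha})$ as $|\Im t|\to\infty$, by \eqref{asy}. Since
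$w/\eps=1-w$, the equations \eqref{dif} give
\[
\frac{h(t+\frac\eps2)}{h(t-\frac\eps2)}=\frac{\cos\pi(t+w)}{\cos\pi(t-w)},\qquad
\frac{h(t+\frac12)}{h(t-\frac12)}=\frac{\cos\pi(t/\eps-w)}{\cos\pi(t/\eps+w)}.
\]
Recall that $\alpha=\frac12+\frac\eps2$ and $\alpha^2=\frac12-\frac\eps2$. With
$\xi_\pm=\sin\pi(t\pm w)$ and $\eta_\pm=\sin\pi(t/\eps\pm w)$, it follows that
\begin{equation}\label{four}
h(t+\alpha):h(t-\alpha):h(t+\alpha^2):h(t-\alpha^2)
=\xi_+\eta_-:\xi_-\eta_+:\xi_-\eta_-:\xi_+\eta_+ .
\end{equation}
Using $\eps^{-1}-1=2/\alpha$ and $\eps^{-1}+1=2/\alpha^2$, we have
\[
\xi_+\eta_--\xi_-\eta_+=\sin(2\pi w)\sin(2\pi t/\alpha),\qquad
\xi_-\eta_--\xi_+\eta_+=-\sin(2\pi w)\sin(2\pi t/\alpha^2).
\]
Therefore
\[
J_\alpha+J_{\alpha^2}=0,\qquad\text{where}\quad
J_\beta(t)=\frac{h(t+\beta)-h(t-\beta)}{\sin(2\pi t/\beta)} .
\]

Integrate this identity over $i\R$. For $\beta=\alpha$ or $\alpha^2$, the
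integral of $J_\beta$ is the principal value integral of
$h(t)/\sin(2\pi t/\beta)$ around the strip $|\Re t|\le\beta$. This integrand
decays exponentially. Its possible poles are $0$ and $\pm\beta/2$ inside the
strip, and $\pm\beta$ on the boundary, where half residues are taken. So the
integral equals $i\beta[h(0)-2h(\beta/2)+h(\beta)]$, and we get
\begin{equation}\label{res}
h(0)-2h(\alpha/2)+h(\alpha)+\alpha\bigl[h(0)-2h(\alpha^2/2)+h(\alpha^2)\bigr]=0 .
\end{equation}

The values in \eqref{res} are all determined by \eqref{dif}. Taking $z=0$ there
gives $\gamma(\frac12)=\gamma(\frac\eps2)=\sqrt2$, so
\[
h(\alpha/2)=\gamma(\tfrac12)\gamma(-\tfrac\eps2)=1 .
\]
Letting $z\to-\alpha$ in
$\gamma(z+1)/\gamma(z+\eps)=\cos\bigl(\pi(z+\frac12)/\eps\bigr)/\cos\pi(z+\frac\eps2)$
gives $\gamma(\alpha^2)^2=\eps^{-1}$, so
\[
h(\alpha^2/2)=\gamma(\alpha^2)=\ph^{3/2}.
\]
Finally, $\gamma(1-w)=-2\cos(\frac{\pi\alpha}2)\gamma(-w)$ and
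$\gamma(-w)=2\cos(\frac{\pi\alpha}2)\gamma(-w-\eps)$. Using also \eqref{four}
at $t=0$, we find
\[
h(\alpha)=\gamma(1-w)\gamma(-w-\eps)=-\rho^{-1},\qquad
h(\alpha^2)=-h(\alpha)=\rho^{-1}.
\]

Thus \eqref{res} becomes
\[
(1+\alpha)\rho-(1-\alpha)\rho^{-1}=2+2\sqrt\ph .
\]
The left side is strictly increasing for $\rho>0$. The number
$u=\ph+\sqrt\ph$ is a solution, because $u^{-1}=\ph-\sqrt\ph$. Hence $\rho=u$.
This completes the proof of Lemma \ref{psi}, and with it the proof of Theorem
\ref{main}. \qed

\end{document}
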